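\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[hscale=0.72,vscale=0.78,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathbb D}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
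\newcommand{\fj}{\mathfrak j}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\Jac}{\mathrm{Jac}}
\DeclareMathOperator{\ec}{ec}
\DeclareMathOperator{\ecodim}{ecodim}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\title[Embedding codimension of arc spaces]{Sharp bounds and a formula for the embedding codimension of arc spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chiu, de Fernex, and Docampo bounded the embedding codimension of the arc space at an arc by the order of the Jacobian ideal. We prove reverse inequalities in every characteristic. On a normal variety over a perfect field the two quantities agree up to a bounded factor, and at a singular center the embedding codimension is at least the order of the maximal ideal, a bound that is sharp. We establish the upper bound over arbitrary fields and show that it is attained only on local complete intersections. Equality at all arcs through a point characterizes canonical complete intersection singularities. Finally, we give an exact formula for the embedding codimension in terms of deformations of the arc.
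\end{abstract}

\maketitle

\section{Introduction}

This paper is about how much of the singularities of a variety is recorded by the embedding codimension of its arc space.

Following \cite{CdFD22}, the \emph{embedding codimension} $\ecodim(A)$ of a local ring $(A,\fm,L)$ is the height of the kernel of $\Sym_L(\fm/\fm^2)\to\gr(A)$. For Noetherian $A$ it equals $\edim(A)-\dim(A)$. Let $X$ be a scheme of finite type over a field $k$, with arc space $X_\infty$. For $\alpha\in X_\infty$ we write
\[
\ec(\alpha):=\ecodim(\cO_{X_\infty,\alpha}).
\]
We denote by $\alpha(0)$ the center of the arc and by $\alpha(\eta)$ its generic point, and call $\alpha$ \emph{nondegenerate} if $\alpha(\eta)$ lies in the smooth locus $X_\sm$.

The main theorem of Chiu, de Fernex, and Docampo \cite{CdFD22} says that $\ec(\alpha)$ is finite exactly when $\alpha$ is nondegenerate, and that it is then at most the order of $\alpha$ along the Jacobian ideal. It is proved there under restrictions on $k$ and $\alpha$; for arbitrary points over a perfect field see \cite[Section~9]{CdFD24}. In the other direction, Bourqui and Sebag \cite{BS17} proved that a nondegenerate rational arc has $\ec(\alpha)=0$ if and only if the formal branch containing it is smooth, and Chiu \cite{Chi25} extended this to other points. These results give $\ec(\alpha)\ge1$ at a normal singular center. Our first theorem gives the order of magnitude.

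\begin{introtheorem}\label{t:A}
Let $X$ be a normal variety over a perfect field.
\begin{enumerate}
\item There is an $\varepsilon>0$ such that for every $\alpha\in X_\infty$
\[
\varepsilon\,\ord_\alpha(\Jac_X)\le\ec(\alpha)\le\ord_\alpha(\Jac_X).
\]
\item If $\alpha(0)$ is a singular point, not necessarily closed, then
\[
\ec(\alpha)\ge\ord_\alpha(\fm_{\alpha(0)}).
\]
\end{enumerate}
\end{introtheorem}

Thus, on a normal variety with isolated singularities,
\[
\ord_\alpha\bigl(\sqrt{\Jac_X}\bigr)\le\ec(\alpha)\le\ord_\alpha(\Jac_X).
\]
Both bounds are attained at every arc on the cone $xy=zw$. Normality cannot be dropped: part (1) fails for the node and part (2) for the cusp. Theorem~\ref{t:linear} gives the form of part (1) that holds on all varieties.

The next result concerns the upper bound. It has no hypothesis on the field or on the point, and it shows that the bound is never attained outside the locus of complete intersections.

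\begin{introtheorem}\label{t:B}
Let $X$ be a scheme of finite type over an arbitrary field $k$.
\begin{enumerate}
\item A point $\alpha\in X_\infty$ is nondegenerate if and only if $\ec(\alpha)<\infty$.
\item If $\alpha$ is nondegenerate and $X^0$ is the irreducible component containing $\alpha(\eta)$, then
\[
\ec(\alpha)\le\ord_\alpha(\Jac_{X^0}).
\]
The inequality is strict unless $X^0$ is a geometrically unibranch local complete intersection at $\alpha(0)$.
\item Suppose that $k$ is algebraically closed, $X$ is a variety, and $P\in X(k)$. Then $\ec(\alpha)=\ord_\alpha(\Jac_X)$ for all $\alpha$ centered at $P$ if and only if $X$ is a local complete intersection with canonical singularities at $P$.
\end{enumerate}
\end{introtheorem}

For embedding dimensions and cotangent maps, the passage to imperfect fields was made in \cite{DMO26} by derived methods. The strictness in part (2) is a local counterpart of a theorem of Ionescu and Russo \cite{IR09}, who recognize certain projective complete intersections from the lines through a general point.

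We also compute $\ec(\alpha)$ exactly. Over a perfect field one may assume that $k$ is algebraically closed and $\alpha$ is $k$-rational (Corollary~\ref{c:base-change}). A \emph{deformation} of $\alpha$ is a morphism $w\colon\Spec k'[[s,t]]\to X$ with $w(0,t)=\alpha(t)$, where $k'\supset k$ is algebraically closed. Suppose that $\alpha$ is nondegenerate and that $\pi\colon X'\to X$ is a resolution of singularities which is an isomorphism over $X_\sm$. After finitely many point blow-ups, $w$ lifts to a morphism $w'$ to $X'$. Let $F$ be the exceptional part of the divisor of $s$ on the blown-up surface, and set $\Gamma_w:=w'_*F$. This is an effective cycle of rational curves in the fiber over $\alpha(0)$, possibly zero. We write $\Jac_\pi:=\Fitt^0(\Omega_{X'/X})$.

\begin{introtheorem}\label{t:C}
Let $X$ be a variety over an algebraically closed field $k$, let $\pi\colon X'\to X$ be as above, and let $\alpha\in X_\infty(k)$ be nondegenerate, with lift $\alpha'$ to $X'$. Then
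\[
\ec(\alpha)=\ord_{\alpha'}(\Jac_\pi)+\min_w\,(K_{X'}\cdot\Gamma_w),
\]
where $w$ ranges over the deformations of $\alpha$.
\end{introtheorem}

Theorem~\ref{t:formula} is a version of this formula that needs no resolution. If $K_{X'}$ is $\pi$-nef then the minimum is zero, which gives a closed formula for all curves and surfaces. We do not have a closed expression for the minimum in general. Earlier exact computations concern special classes, notably toric varieties \cite{BS19,Reg23}.

At the generic arc of a divisorial valuation $v$ on a variety over a perfect field, the completed local ring has dimension $\widehat a_v-\ec(\alpha)$, where $\widehat a_v$ is the Mather log discrepancy \cite{MR18,dFD20}. So Theorem~\ref{t:B} shows that the lower bound on this dimension due to Mourtada and Reguera \cite{MR18} is strict whenever $X$ is not a complete intersection at the center of $v$.

Our main tool is a variant of Drinfeld's finite type model \cite{Dri02,Dri18}, which was used at non-rational points in \cite{Chi25}. The model parametrizes configurations of arcs and factors as a product when these move apart, in the spirit of \cite{BNS16}. The lower bounds come from breaking an arc into pieces, an idea modeled on Mori's bend-and-break. Comparing canonical divisors on a resolved deformation, as in Theorem~\ref{t:C}, is an idea from \cite{dFD16}.

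Sections~\ref{s:models} and~\ref{s:deformations} set up the model and its deformation theory. Theorem~\ref{t:C} is proved in Section~\ref{s:formula}. Theorem~\ref{t:B} combines Corollary~\ref{c:upper} with Theorems~\ref{t:equality} and~\ref{t:degenerate}. Theorem~\ref{t:A} follows from Theorems~\ref{t:linear} and~\ref{t:multiplicity}, together with Theorem~\ref{t:degenerate} for degenerate arcs.

\section{Finite type models}\label{s:models}

Let $X\subset\A^N$ be an affine scheme of finite type over a field $k$, and let $\alpha\in X_\infty$ be nondegenerate. Let $X^0$ be the reduced component containing $\alpha(\eta)$, and set $d=\dim X^0$ and $c=N-d$. The ideal $\Jac_{X^0}=\Fitt^d(\Omega_{X^0/k})$ is generated by the $c\times c$ Jacobian minors of any set of generators of the ideal of $X^0$.

\begin{definition}
A \emph{chart} for $\alpha$ consists of linear coordinates $(x,y)$ on $\A^N=\A^d\times\A^c$ and polynomials $p=(p_1,\dots,p_c)$ vanishing on $X^0$ such that, with
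\[
B:=\partial p/\partial y,\qquad\Delta:=\det B,
\]
the order $n:=\ord_\alpha(\Delta)$ is finite. We write $M=V(p)$ and denote the projection $(x,y)\mapsto x$ by $f$. The chart is \emph{adapted} if $n=\ord_\alpha(\Jac_{X^0})$.
\end{definition}

An adapted chart is obtained by picking a minor of least order. In any chart, the schemes $X$, $X^0$, and $M$ coincide near $\alpha(\eta)$.

Assume that $n\ge1$. Let $R$ be a $k$-algebra, $q\in R[t]$ a monic polynomial of degree $n$, and $R[t]^\wedge_q$ the $q$-adic completion. Its elements have unique expansions $\sum a_jq^j$ with $\deg a_j<n$; in particular $q$ is a nonzerodivisor. Define
\[
\cM_n(R):=\{(q,\psi)\mid\psi\in M(R[t]^\wedge_q),\ \Delta(\psi)=q\cdot\text{unit}\}.
\]
Let $Z_n(R)$ be the set of triples $(q,\bar x,\bar y)$, with $\bar x\in(R[t]/q^3)^d$ and $\bar y\in(R[t]/q^2)^c$, whose lifts $x,y$ to $R[t]_q^\wedge$ satisfy
\begin{equation}\label{eq:Z}
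\Delta(x,y)=q\cdot\text{unit},\qquad \adj B(x,y)\cdot p(x,y)\equiv0\bmod q^3.
\end{equation}
These conditions do not depend on the lifts. Indeed, multiplying by $B$ shows that $p(x,y)\equiv0\bmod q^2$. Replacing $y$ by $y+q^2h$ then changes $p$ by $q^2Bh$ modulo $q^4$, and changes $\Delta$ and $\adj B$ by multiples of $q^2$. Thus $Z_n$ is a locally closed subscheme of a finite dimensional affine space.

\begin{proposition}\label{p:product}
For $(q,\psi)\in\cM_n(R)$, write $f(\psi)=\bar x+q^3\xi$ with $\deg\bar x<3n$. Truncation and the $q$-adic digits of $\xi$ define an isomorphism $\cM_n\simeq Z_n\times\A^\N$.
\end{proposition}

\begin{proof}
Given a point of $Z_n(R)$ and $\xi$, the vector $x$ is determined. Choose a lift $y_0$ of $\bar y$. By \eqref{eq:Z} and Taylor's formula,
\[
\adj B(x,y_0)\cdot p(x,y_0+q^2h)=q^3\bigl(a+uh+qH(h)\bigr),
\]
where $u$ is a unit and $H$ is polynomial in $h$. By $q$-adic iteration, the right side vanishes for exactly one $h$. Since $\adj B(x,y_0)$ is injective, this is the unique $h$ with $p(x,y_0+q^2h)=0$.
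\end{proof}

The subscheme $\{q=t^n\}$ of $\cM_n$ is the contact locus $\{\ord\Delta=n\}\subset M_\infty$. We denote by $z\in Z_n$ the image of $(t^n,\alpha)$.

\begin{proposition}\label{p:model}
The local rings of $X_\infty$ at $\alpha$ and of $\cM_n$ at $(t^n,\alpha)$ agree modulo each power of their maximal ideals. Moreover, $\ec(\alpha)=\ecodim(\cO_{Z_n,z})$.
\end{proposition}

\begin{proof}
We follow \cite{Dri02}. Let $R$ be a local $k$-algebra with nilpotent maximal ideal, and let $\psi\in R[[t]]^N$ be an $R$-point of $(\A^N)_\infty$ supported at $\alpha$. The ring $R[[t]]$ embeds in $R((t))$, whose spectrum is one point mapping to $\alpha(\eta)$. Hence $\psi$ lies on $X$ if and only if it lies on $M$. Weierstrass preparation gives a unique monic $q$ reducing to $t^n$ with $\Delta(\psi)=q\cdot\text{unit}$, and $R[t]_q^\wedge=R[[t]]$. This proves the first assertion.

The local ring of $Z_n\times\A^\N$ is the direct limit of local rings of the schemes $Z_n\times\A^i$, along flat maps with regular closed fibers. Each such map changes the graded ring by a field extension and by the adjunction of variables of degree one. The same is true in the limit, and these operations preserve the height of the ideal of relations.
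\end{proof}

If $n=0$ then $M$ is smooth at $\alpha(0)$, and the same argument gives $\ec(\alpha)=0$. We leave this trivial case aside whenever we use $Z_n$.

\begin{corollary}\label{c:base-change}
Let $k'$ be an extension of the residue field of $\alpha$, and let $\alpha'$ be the induced $k'$-rational arc on $X_{k'}$. Then $\ec(\alpha)\le\ec(\alpha')$, with equality if $k$ is perfect.
\end{corollary}

\begin{proof}
Let $Z_n$ be defined near $z$ by an ideal $I$ on $\A^r$, and let $\fm$ be the maximal ideal of $\cO_{\A^r,z}$. Then $\ec(\alpha)$ equals $r-\dim_zZ_n$ minus the dimension of the image of $I$ in $\fm/\fm^2$. Likewise, $\ec(\alpha')$ equals $r-\dim_zZ_n$ minus the rank of the Jacobian matrix of $I$ at $z$. That rank is the dimension of the further image under $\fm/\fm^2\to\Omega_{\A^r/k}\otimes k(z)$, a map which is injective if $k$ is perfect.
\end{proof}

\section{Deformations of arcs}\label{s:deformations}

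In this section and the next, $k$ is algebraically closed, $X\subset\A^N$ is a variety, and $\alpha\in X_\infty(k)$ is a nondegenerate arc with a fixed chart. Arcs over a larger algebraically closed field are regarded as rational arcs on the base change of $X$.

The tangent space of $X_\infty$ at $\alpha$ is
\[
\Hom(\alpha^*\Omega_X,k[[t]])=\{(\delta x,\delta y)\in k[[t]]^N\mid(\partial p/\partial x)\,\delta x+B\,\delta y=0\}.
\]
The projection $f$ embeds it as a lattice $\Lambda\subset k[[t]]^d$ containing $t^nk[[t]]^d$.

\begin{definition}
We let $\rho(\alpha)$ be the colength of $\Lambda$, and set $\kappa(\alpha):=\ec(\alpha)+\rho(\alpha)$.
\end{definition}

These numbers depend on the chart only through $f$. We have $\rho(\alpha)=0$ exactly when $dx_1,\dots,dx_d$ form a basis of $\alpha^*\Omega_X$ modulo torsion. By Cramer's rule this holds in an adapted chart, so that $\kappa(\alpha)=\ec(\alpha)$ there.

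By Propositions~\ref{p:product} and~\ref{p:model}, the tangent space of $Z_n$ at $z$ is $\Lambda/t^{3n}k[[t]]^d$, of dimension $3dn-\rho(\alpha)$. Therefore
\begin{equation}\label{eq:dim}
\dim_zZ_n=3dn-\kappa(\alpha).
\end{equation}

Let $w\in X(k'[[s,t]])$ be a deformation of $\alpha$. Let $K$ be an algebraic closure of $k'((s))$, and let $\D\subset K$ be the set of elements of positive valuation, including $0$. The \emph{pieces} of $w$ are the arcs
\[
w_\tau(t):=w(s,\tau+t)\in X(K[[t]]),\qquad\tau\in\D.
\]
For $G\in k'[[s,t]]$ with $G(0,t)\ne0$, Weierstrass preparation gives
\begin{equation}\label{eq:zeros}
\sum_{\tau\in\D}\ord_tG(s,\tau+t)=\ord_tG(0,t).
\end{equation}
In particular the orders $n_\tau:=\ord_{w_\tau}(\Delta)$ add up to $n$, and our chart is a chart for every piece.

Writing $\Delta(w)=q\cdot\text{unit}$, we identify deformations of $\alpha$ with $k'[[s]]$-points of $\cM_n$ centered at $(t^n,\alpha)$. Here we use that a morphism from an integral scheme to $M$ whose image contains $\alpha(\eta)$ factors through $X$. We call $w$ \emph{optimal} if the induced curve in $Z_n$ lies on an irreducible component of dimension $\dim_zZ_n$.

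The schemes $\cM_n$ and $Z_n$ have two further structures. First, $\Ga$ acts on both by translating $t$. Second, let $n=n_1+\dots+n_r$. On the open set where the polynomials $q_i$ are pairwise coprime, the Chinese remainder theorem defines \emph{factorization maps}
\[
\textstyle\prod_i\cM_{n_i}\dashrightarrow\cM_n,\qquad\prod_iZ_{n_i}\dashrightarrow Z_n.
\]
They are \'etale, being base changes of the multiplication map on coprime monic polynomials.

\begin{proposition}\label{p:additive}
Every deformation $w$ of $\alpha$ satisfies
\[
\kappa(\alpha)\le\sum_{\tau\in\D}\kappa(w_\tau),
\]
with equality if $w$ is optimal.
\end{proposition}

\begin{proof}
Only the roots of $q$ contribute to the sum. Let $z_K\in Z_n(K)$ be the generic point of the curve defined by $w$. By factorization and translation, $(Z_n)_K$ at $z_K$ is \'etale locally the product of the $(Z_{n_\tau})_K$ at the points defined by the pieces. By \eqref{eq:dim}, its dimension there is $3dn-\sum\kappa(w_\tau)$. This is at most $\dim_zZ_n$, with equality if $w$ is optimal.
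\end{proof}

The next lemma produces optimal deformations with prescribed projection. Fix a component $Z'\ni z$ of $Z_n$ of dimension $\dim_zZ_n$.

\begin{lemma}\label{l:lift}
Let $x(a,t)\in k[[a_1,\dots,a_r,t]]^d$ satisfy $x(0,t)=f(\alpha)$. Let $T$ be the quotient of $\widehat\cO_{Z',z}[[a]]$ by the $3dn$ equations expressing that $x(a,t)\equiv\bar x\bmod q^3$. Then $k[[a]]\to T$ is surjective and
\[
\dim T\ge r-\kappa(\alpha).
\]
There is a point $\psi\in M(T[[t]])$ reducing to $\alpha$ with $f(\psi)=x(a,t)$, and every local $k$-homomorphism $T\to k[[s]]$ sends it to an optimal deformation.
\end{lemma}

\begin{proof}
The dimension bound follows from \eqref{eq:dim} and Krull's theorem. Over $T$ we can write $x(a,t)=\bar x+q^3\xi$, so Proposition~\ref{p:product} gives $\psi$. A tangent vector of $T$ with $\delta a=0$ has $\delta x=0$, hence $\delta\psi=0$, and so its component along $Z'$ vanishes too. This proves surjectivity.
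\end{proof}

We will use the lemma together with a standard form of curve selection: an element of $T$ that is not nilpotent has nonzero image under some local $k$-homomorphism $T\to k[[s]]$.

From now on we write $\theta:=dx_1\wedge\dots\wedge dx_d$.

\begin{lemma}\label{l:monotone}
Let $\pi\colon X'\to X$ be a morphism of varieties and $\alpha'$ a lift of $\alpha$ such that $\pi$ is \'etale at $\alpha'(\eta)$. Then
\[
\ec(\alpha)\le\ec(\alpha')+\ord_{\alpha'}(\Jac_\pi).
\]
If $X'$ is smooth at $\alpha'(0)$, then
\[
\kappa(\alpha)\le\ord_{\alpha'}(\Jac_\pi)+\rho(\alpha)=\ord_{\alpha'}(\pi^*\theta),
\]
where $\pi^*\theta$ is viewed as a section of $\omega_{X'}$.
\end{lemma}

\begin{proof}
The tangent map of $\pi_\infty$ at $\alpha'$ is the $k[[t]]$-dual of $\alpha^*\Omega_X\to\alpha'^*\Omega_{X'}$. It is therefore injective, of colength $j\le\ord_{\alpha'}(\Jac_\pi)$, with equality if $X'$ is smooth at $\alpha'(0)$. So the map of Zariski cotangent spaces is surjective with kernel of dimension $j$. The ideal of relations of $\gr(\cO_{X_\infty,\alpha})$ lies in the preimage of that of $\gr(\cO_{X'_\infty,\alpha'})$, and this preimage has height $\ec(\alpha')+j$. This gives both inequalities. Finally, $j+\rho(\alpha)$ is the colength of the tangent map of $(f\circ\pi)_\infty$, which in the smooth case is $\ord_{\alpha'}(\pi^*\theta)$.
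\end{proof}

\section{A formula for the embedding codimension}\label{s:formula}

An arc $\beta$ over an extension of $k$ is \emph{divisorial} if $\beta(\eta)$ is the generic point of $X$ and $\ord_\beta=b\ord_E$ on $k(X)$, where $b\ge1$ and $E$ is a prime divisor on a normal birational model $\pi\colon X'\to X$. Such an arc lifts to $X'$ with center at the generic point of $E$, where $X'$ is smooth. Setting $\widehat k_E:=\ord_E(\Jac_\pi)$, Lemma~\ref{l:monotone} gives
\begin{equation}\label{eq:div}
\kappa(\beta)\le b\,\widehat k_E+\rho(\beta)=b\ord_E(\theta).
\end{equation}

We will use the following part of \cite[Theorem~E]{CdFD24}. Suppose that $\beta\in X_\infty$ is nondegenerate, that it is the generic point of a constructible set, and that $\beta(0)$ is not the generic point of $X$. Then $\beta$ is divisorial and
\begin{equation}\label{eq:stable}
\edim(\cO_{X_\infty,\beta})\ge b(\widehat k_E+1).
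\end{equation}

Call a deformation $w$ \emph{divisorial} if each piece with $n_\tau>0$ is divisorial, say $\ord_{w_\tau}=b_\tau\ord_{E_\tau}$.

\begin{theorem}\label{t:formula}
In an adapted chart,
\[
\ec(\alpha)=\min_w\sum_{n_\tau>0}b_\tau\ord_{E_\tau}(\theta),
\]
where $w$ ranges over the divisorial deformations of $\alpha$. The minimum is attained by a deformation with all $b_\tau=1$.
\end{theorem}

\begin{proof}
Each sum is at least $\kappa(\alpha)=\ec(\alpha)$, by Proposition~\ref{p:additive} and \eqref{eq:div}. We construct a deformation giving equality.

Choose a discrete valuation ring of $k(Z')$ dominating $\cO_{Z',z}$ and complete it. This gives a formal curve in $Z'$ through $z$, over an extension of $k$. Deform each coordinate of $\xi$ by $s$ times a new indeterminate. We obtain an optimal deformation $w$ whose $K$-point maps to the generic point of $Z'\times\A^\N$.

Fix $\tau$ with $l:=n_\tau>0$. The factorization map is \'etale and the projections of a product are flat. Hence the $K$-point of $\cM_l$ given by $(t-\tau)^l$ and the expansion of $w$ at $\tau$ maps to the generic point of $W\times\A^\N$, for some irreducible component $W$ of $Z_l$. In particular $q$ has a single root at every point of $W$.

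Let $C:=W\cap\{q=t^l\}$. Every component of $Z_l$ is $\Ga$-stable, and the map $\sigma\mapsto(t-\sigma)^l$ is finite and universally injective. So the action maps
\[
\Ga\times C\to W,\qquad\Ga\times(C\times\A^\N)\to W\times\A^\N
\]
are homeomorphisms. It follows that $C$ is irreducible of codimension one in $W$, and that $w_\tau$ maps to the generic point $\beta$ of $C\times\A^\N$. This set is constructible in $M_\infty$, and it lies in $X_\infty$ because $\beta$ does. Since $\Delta$ vanishes at $\beta(0)$, the arc $\beta$ is divisorial and \eqref{eq:stable} applies.

Let $\zeta$ be the generic point of $C$. A component of $Z_l$ through $\zeta$ is $\Ga$-stable and so contains $W$. Thus $\dim\cO_{Z_l,\zeta}=1$. By Proposition~\ref{p:model}, the graded ring of $\cO_{X_\infty,\beta}$ is obtained from that of $\cO_{Z_l,\zeta}$ by a field extension. Using Corollary~\ref{c:base-change}, we get
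\[
\ec(w_\tau)=\ec(\beta)=\edim(\cO_{X_\infty,\beta})-1\ge b_\tau\widehat k_{E_\tau}+b_\tau-1.
\]
Comparing with \eqref{eq:div} gives $b_\tau=1$ and $\kappa(w_\tau)=\ord_{E_\tau}(\theta)$. Since $w$ is optimal, these numbers add up to $\kappa(\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:C}]
We may assume that $X$ is affine and fix an adapted chart. For a deformation $w$, let $w'_\tau$ be the lift of $w_\tau$ to $X'$ and set
\[
N(w):=\sum_{\tau\in\D}\ord_{w'_\tau}(\pi^*\theta).
\]
Only pieces with $n_\tau>0$ contribute. By Proposition~\ref{p:additive} and Lemma~\ref{l:monotone}, $N(w)\ge\ec(\alpha)$. For the deformation constructed in Theorem~\ref{t:formula}, the difference $\ord_{E_\tau}(\theta)-\ord_{w'_\tau}(\pi^*\theta)$ is the discrepancy of $E_\tau$ over the smooth variety $X'$, hence nonnegative. Thus $\ec(\alpha)=\min_wN(w)$.

It remains to compute $N(w)$. On the blown-up surface write $\operatorname{div}(s)=A+F$, where $A$ is the strict transform of $\{s=0\}$. Let $D=D_h+D_e$ be the divisor of the section of $w'^*\omega_{X'}$ induced by $\pi^*\theta$, with $D_e$ its exceptional part. By \eqref{eq:zeros} and the projection formula, $N(w)=D_h\cdot(A+F)$, while $D_e\cdot(A+F)=0$. Therefore
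\[
N(w)=D\cdot A+D\cdot F=\ord_{\alpha'}(\pi^*\theta)+K_{X'}\cdot\Gamma_w.
\]
The first term is $\ord_{\alpha'}(\Jac_\pi)$, because $\rho(\alpha)=0$.
\end{proof}

\begin{corollary}
If $K_{X'}$ is $\pi$-nef, then $\ec(\alpha)=\ord_{\alpha'}(\Jac_\pi)$. This applies to the normalization of a curve and to the minimal resolution of the normalization of a surface.
\end{corollary}

\begin{proof}
The constant deformation has $\Gamma_w=0$.
\end{proof}

\begin{example}
On a nodal curve every nondegenerate arc has $\ec(\alpha)=0$. The arc $(t^2,t^3)$ on the cusp has $\ec(\alpha)=1$ and order $2$ along the maximal ideal. A ruling of the cone over a smooth plane curve of degree $e\ge2$ has $\ec(\alpha)=1$ and $\ord_\alpha(\Jac_X)=e-1$. So the constant $\varepsilon$ in Theorem~\ref{t:A} cannot depend on the dimension alone.
\end{example}

\section{The Jacobian bound and its equality case}\label{s:upper}

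We keep the setting of Section~\ref{s:deformations}. The point of the next proof is that, when the bound is attained, the arc deforms into all nearby fibers of $p\colon\A^N\to\A^c$. These deformations sweep out a germ too large to miss a second branch of $M$.

\begin{proposition}\label{p:upper}
In any chart, $\kappa(\alpha)\le n$. If equality holds, then $\widehat\cO_{M,\alpha(0)}$ is a domain of dimension $d$, and so $X=M$ near $\alpha(0)$.
\end{proposition}

\begin{proof}
Write $\alpha=(x_0,y_0)$. Let $a(t)$ be the generic vector of $d$ polynomials of degree $<3n$. Let $(R_0,\fm)$ be the power series ring in its $3dn$ coefficients and in $c$ more variables $\sigma=(\sigma_1,\dots,\sigma_c)$. For $h\in\fm[[t]]^c$ write
\[
p(x_0+a,y_0+h)-\sigma=B(\alpha)h+G(h).
\]
Then $G(0)\in\fm[[t]]^c$, and $h\equiv h'\bmod\fm^i$ implies $G(h)\equiv G(h')\bmod\fm^{i+1}$. The Smith form of $B(\alpha)$ gives an $n$-dimensional $k$-subspace $V\subset k[[t]]^c$ with
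\[
R_0[[t]]^c=B(\alpha)R_0[[t]]^c\oplus(R_0\otimes_kV).
\]
By $\fm$-adic iteration there is an $h$ with $B(\alpha)h+G(h)\in R_0\otimes V$. Let $R_1$ be the quotient of $R_0$ by the $n$ coordinates of this vector. Then $\dim R_1\ge c+3dn-n$, and $\psi:=(x_0+a,y_0+h)\in R_1[[t]]^N$ satisfies $p(\psi)=\sigma$.

Modulo $\sigma$, the arc $\psi$ lies on $M$ and defines a map $\widehat\cO_{Z_n,z}\to R_1/(\sigma)$. A tangent vector with zero image in $Z_n$ has $\delta a\equiv0\bmod t^{3n}$, and so is zero. The map is therefore surjective, and
\[
3dn-n\le\dim R_1/(\sigma)\le3dn-\kappa(\alpha).
\]
This proves the inequality.

Suppose that $\kappa(\alpha)=n$. Dividing $R_1$ by lifts of a system of parameters of $R_1/(\sigma)$, we get a ring $R_2$ of dimension at least $c$ with $R_2/(\sigma)$ Artinian. Let $Q:=\widehat\cO_{\A^N,\alpha(0)}$, mapped to $R_2[[t]]$ by $\psi$, and let $\fp\subset Q$ be any minimal prime of $(p)$. The ring $R_2[[t]]/\fp R_2[[t]]$ is the quotient of $R_2[[t]]\mathbin{\widehat\otimes_k}Q/\fp$ by $N$ equations, so its dimension is at least $(c+1)+d-N=1$. Its spectrum lies in $V(\sigma)$, whose underlying set is $\Spec k[[t]]$. Hence the two sets are equal, which means that $\fp$ is contained in the kernel $\fq$ of $\alpha^*\colon Q\to k[[t]]$.

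Since $\Delta\notin\fq$, the $p_i$ are part of a regular system of parameters of $Q_\fq$. So $\fp$ is the only minimal prime, it has height $c$, and $Q/(p)$ is generically reduced. Being a complete intersection, $Q/(p)$ is then a domain of dimension $d$.
\end{proof}

\begin{corollary}\label{c:upper}
Part (2) of Theorem~\ref{t:B} holds over every field.
\end{corollary}

\begin{proof}
Choose an adapted chart over the given field. Let $\alpha'$ be the rational arc obtained from $\alpha$ over an algebraically closed extension $k'$. Then $\ec(\alpha)\le\ec(\alpha')\le\kappa(\alpha')\le n$. If $\ec(\alpha)=n$, then $M_{k'}$ is analytically irreducible of dimension $d$ at $\alpha'(0)$, and so coincides there with $X^0_{k'}$. Both properties in the statement descend along field extensions.
\end{proof}

\begin{remark}
The gain is additive. Suppose that a deformation of $\alpha$ has $r$ pieces centered at points where $X$ is not a unibranch complete intersection. Then Propositions~\ref{p:additive} and~\ref{p:upper} give $\ec(\alpha)\le\ord_\alpha(\Jac_X)-r$.
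\end{remark}

Suppose that $X$ is a local complete intersection at $P\in X(k)$, and let $\omega$ generate its dualizing sheaf at $P$. Then $X$ has \emph{canonical singularities at $P$} if $\ord_E(\omega)\ge0$ for every prime divisor $E$ over $X$ whose center contains $P$. This forces $X$ to be normal at $P$, since $\omega$ has poles along the conductor. The condition is unaffected by enlarging the algebraically closed field $k$, as one sees by spreading out and specializing.

\begin{theorem}\label{t:equality}
We have $\ec(\alpha)=\ord_\alpha(\Jac_X)$ for all nondegenerate arcs centered at $P$ if and only if $X$ is a local complete intersection with canonical singularities at $P$.
\end{theorem}

\begin{proof}
Nondegenerate arcs centered at $P$ exist, so by Corollary~\ref{c:upper} we may assume that $X$ is a complete intersection at $P$. After shrinking and re-embedding, $X=V(p)$. Every nondegenerate arc then has an adapted chart with these equations, and we can take $\omega=\theta/\Delta$.

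Suppose that $X$ is canonical at $P$, and enlarge $k$ so that $\alpha$ is rational. For the deformation given by Theorem~\ref{t:formula}, the center of each $E_\tau$ contains $P$. Hence
\[
\ec(\alpha)=\sum\ord_{E_\tau}(\theta)\ge\sum\ord_{E_\tau}(\Delta)=\sum n_\tau=n,
\]
and equality follows.

Conversely, suppose that $\ord_E(\omega)<0$ for a prime divisor $E$ on a proper normal model $\pi\colon X'\to X$, with $P\in\pi(E)$. Let $E^\circ\subset E$ be a dense open set near which $X'$ is smooth and $\operatorname{div}(\omega)$ is supported on $E$. Let $U\subset X_\sm$ be a dense open set over which $\pi$ is an isomorphism. We claim that some nondegenerate arc $\alpha$ centered at $P$ has a deformation whose piece $w_0$ has generic point in $U$ and lifts to an arc $w_0'$ centered in $E^\circ$.

If $d=1$, take the constant deformation of a local parametrization at $E$. If $d\ge2$, choose an irreducible curve $G\subset E$ meeting both $E^\circ$ and $\pi^{-1}(P)$, and an irreducible surface in $X'$ containing $G$ and meeting $\pi^{-1}(U)$. On a suitable resolution of this surface, a smooth curve $G'$ maps onto $G$. At a point of $G'$ over $P$, choose coordinates $s,t$ such that $G'=\{t=0\}$ and the generic point of $\{s=0\}$ maps to $U$. The resulting map $w\colon\Spec k[[s,t]]\to X$ proves the claim.

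In a chart adapted to $\alpha$, Lemma~\ref{l:monotone} gives $\kappa(w_0)\le n_0+\ord_{w_0'}(\omega)<n_0$. The other pieces satisfy $\kappa(w_\tau)\le n_\tau$. By Proposition~\ref{p:additive}, $\ec(\alpha)<n$.
\end{proof}

\begin{example}
Equality at a single arc does not imply normality. The threefold $uz_1=v_1^2$, $uz_2=v_2^2$ in $\A^5$ is singular along the surface $u=v_1=v_2=0$. Let $\alpha$ be the arc with $u=t$ and all other coordinates zero. In an infinitesimal deformation, $u$ is a unit times $t-\tau$, and the only conditions are $v_1(\tau)^2=v_2(\tau)^2=0$. So $\ec(\alpha)=2=\ord_\alpha(\Jac_X)$.
\end{example}

\section{Degenerate arcs}\label{s:degenerate}

Here $k$ is arbitrary. We follow the proof of \cite[Theorem~8.7]{CdFD22}, adding a uniform bound on the error caused by inseparability. That proof rests on \cite[Proposition~6.6]{CdFD22}: if $A'\to A$ is a local homomorphism with $A'$ Noetherian, and the induced map of cotangent spaces has rank $e$ over the residue field of $A$, then $\ecodim(A)\ge e-\dim A'$.

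\begin{theorem}\label{t:degenerate}
Let $X$ be of finite type over $k$. If $\alpha(\eta)\notin X_\sm$, then $\ec(\alpha)=\infty$.
\end{theorem}

\begin{proof}
We may assume that $X\subset\A^N$. Set $d:=\dim_{\alpha(\eta)}X$, and let $D$ be the dimension of the fiber of $\Omega_{X/k}$ at $\alpha(\eta)$. By hypothesis $D>d$. Let $A$ be the local ring of $X_\infty$ at $\alpha$, and $A_m$ that of the $m$-th jet scheme at the truncation of $\alpha$. Denote their residue fields by $L$ and $L_m$, and set $t_m:=\trdeg_kL_m$. Let $A'_m$ be the image of $A_m$ in $A$.

Each minimal prime of $A_m'$ comes from a generization $\beta$ of $\alpha$. The closure $V$ of $\beta(\eta)$ contains $\alpha(\eta)$, so $\dim V\le d$. The $m$-jets of arcs on $V$ form a set of dimension at most $(m+1)\dim V$, by \cite[Lemma~8.6]{dFD20} applied over $\bar k$. Thus
\[
\dim A_m'\le(m+1)d-t_m.
\]

We bound the rank using absolute differentials, written without a base. Let $k_0\subset k$ be a finitely generated field of definition of $X$, and set $r:=\dim_{k_0}\Omega_{k_0}$. Let $E_m$ be the image of $\Omega_{A_m}\otimes L$ in $\Omega_A\otimes L$, and let $I_m\subset E_m$ be spanned by the differentials of elements of the maximal ideal of $A_m$. The rank of the cotangent map of $A_m'\to A$ is at least $\dim I_m$. By the \emph{index} of a linear map we mean the dimension of its cokernel minus that of its kernel.

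Consider $\iota\colon\Omega_k\otimes L\to E_m$. Since $X_\infty$ is defined over $k_0$, the projection $\Omega_k\otimes L\to\Omega_{k/k_0}\otimes L$ factors through $\iota$. So $\dim\ker\iota\le r$. The cokernel of $\iota$ is finite dimensional and surjects onto the image of $\Omega_{A_m/k}\otimes L\to\Omega_{A/k}\otimes L$. The dual of this last map is reduction modulo $t^{m+1}$ on $\Hom(\alpha^*\Omega_{X/k},L[[t]])$, a direct summand of $L[[t]]^N$ of rank $D$. Hence $\iota$ has index at least $(m+1)D-r$.

The induced map $\Omega_k\otimes L\to E_m/I_m$ is the composition of $\Omega_k\otimes L\to\Omega_{L_m}\otimes L$ with a surjection. The map to $\Omega_{L_m}\otimes L$ has index $t_m$, by Cartier's equality \cite[Theorem~26.10]{Mat89}. Therefore $(m+1)D-r-\dim I_m\le t_m$. We conclude that
\[
\ec(\alpha)\ge\dim I_m-\dim A_m'\ge(m+1)(D-d)-r
\]
for every $m$.
\end{proof}

\section{A linear lower bound}\label{s:linear}

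Let $X$ be a variety over a perfect field, with normalization $\nu\colon\widetilde X\to X$, and set
\[
\fj:=\Jac_{\widetilde X}\cdot\Jac_\nu.
\]
The zero set $\Sigma\subset\widetilde X$ of $\fj$ is the locus where $\widetilde X$ is singular or $\nu$ is ramified. Nondegenerate arcs and their deformations lift uniquely to $\widetilde X$. We use the same letters for the lifts, but always compute $\ec$ and $\kappa$ on $X$.

\begin{theorem}\label{t:linear}
There is an $\varepsilon>0$ such that every nondegenerate $\alpha\in X_\infty$ satisfies
\[
\varepsilon\,\ord_\alpha(\fj)\le\ec(\alpha)\le\ord_\alpha(\fj).
\]
\end{theorem}

For the next two statements, $k$ is algebraically closed, $X\subset\A^N$, and $f\colon X\to\A^d$ is a finite linear projection. We call an arc $\alpha$ \emph{admissible} if $f$ is \'etale at $\alpha(\eta)$. Such an arc has a chart with projection $f$. The first statement is a form of the theorem of \cite{BS17}.

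\begin{lemma}\label{l:positive}
If $\alpha$ is admissible and centered in $\Sigma$, then $\kappa(\alpha)\ge1$.
\end{lemma}

\begin{proof}
Suppose that $\kappa(\alpha)=0$ and apply Lemma~\ref{l:lift} to $f(\alpha)+(a_1,\dots,a_d)$. Then $T=k[[a]]$, and $\psi$ lifts to $\widetilde X$. Setting $t=0$ gives a formal section of $\widetilde X\to\A^d$ through $\alpha(0)$. As $\widehat\cO_{\widetilde X,\alpha(0)}$ is a domain of dimension $d$, the map $\widetilde X\to\A^d$ is \'etale there. So $\alpha(0)\notin\Sigma$.
\end{proof}

Let $S\subset\Sigma$ be irreducible and closed, with ideal $I_S$. Since $f$ is finite, the diagonal copy of $S$ is an irreducible component of $\widetilde X\times_{\A^d}S$. Choose a function $g$ on $\widetilde X\times\widetilde X$ that vanishes on the other components and not on this one, and let $h$ be its restriction to the diagonal of $\widetilde X$. Then $h\notin I_S$, and for points $P\in\widetilde X$ and $P'\in S$ with values in any field,
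\begin{equation}\label{eq:sheet}
f(P)=f(P')\ \text{ and }\ g(P,P')\ne0\quad\Longrightarrow\quad P=P'.
\end{equation}

\begin{proposition}\label{p:break}
Let $\alpha$ be admissible, and let $\gamma$ be an arc on $S$ with $\alpha\equiv\gamma\bmod t^m$. Then
\[
m\le2\kappa(\alpha)+\ord_\alpha(I_S+(h)).
\]
\end{proposition}

\begin{proof}
Since $\ord_\alpha(I_S)\ge m$, we may assume that $e:=\ord_\alpha(h)<m$, and we must show that $m\le2\kappa(\alpha)+e$. We may also assume that $r:=m-\kappa(\alpha)>0$.

Write $f(\alpha)=f(\gamma)+t^mu$ and apply Lemma~\ref{l:lift} to
\[
f(\gamma)+\mu\,u,\qquad\mu:=t^m+a_{m-1}t^{m-1}+\dots+a_0.
\]
The ring $T$ is a quotient of $k[[a]]$ of dimension at least $r$. The monic polynomials with fewer than $r$ distinct roots form a closed subset of $\A^m$ of dimension less than $r$. So there is an optimal deformation $w$ for which $\mu$ has at least $r$ distinct roots $\tau\in\D$. At each of them $f(w_\tau(0))=f(\gamma(\tau))$.

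We have $g(\alpha,\gamma)\equiv h(\alpha)\bmod t^m$. By \eqref{eq:zeros}, the series $g(w,\gamma)$ has at most $e$ zeros in $\D$. By \eqref{eq:sheet}, at least $r-e$ pieces of $w$ are centered in $S$. Proposition~\ref{p:additive} and Lemma~\ref{l:positive} now give $\kappa(\alpha)\ge r-e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:linear}]
Extend the ground field to an algebraically closed field in which all residue fields of $X_\infty$ embed. Passing to irreducible components and a finite affine cover, we reduce by Corollary~\ref{c:base-change} to rational arcs on a variety $X\subset\A^N$. The upper bound follows from Lemma~\ref{l:monotone} and from Corollary~\ref{c:upper} applied to $\widetilde X$.

In general coordinates, every projection onto $d$ of the coordinates is finite on $X$. Each nondegenerate arc has an adapted chart using one of these finitely many projections. So it suffices to fix one of them and to prove that for every closed $S\subset\Sigma$ there is a constant $C$ with
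\[
\ord_\alpha(I_S)\le C\,\kappa(\alpha)\quad\text{for all admissible }\alpha.
\]
The case $S=\Sigma$ gives the theorem, since $\fj$ contains a power of $I_\Sigma$.

We use Noetherian induction. The empty set is trivial, and $I_{S_1}I_{S_2}\subset I_{S_1\cup S_2}$, so we may take $S$ irreducible. By induction, $\ord_\alpha(I_S+(h))\le C'\kappa(\alpha)$ for some $C'$. Greenberg's theorem \cite{Gre66} provides an integer $b\ge1$ such that, whenever $\ord_\alpha(I_S)\ge bm$, there is an arc $\gamma$ on $S$ with $\alpha\equiv\gamma\bmod t^m$. Taking $m=\lfloor\ord_\alpha(I_S)/b\rfloor$, Proposition~\ref{p:break} gives $m\le(2+C')\kappa(\alpha)$. If $\ord_\alpha(I_S)>0$ then $\kappa(\alpha)\ge1$, and so
\[
\ord_\alpha(I_S)\le b(m+1)\le b(3+C')\kappa(\alpha).\qedhere
\]
\end{proof}

\section{The sharp bound on normal varieties}\label{s:sharp}

Proposition~\ref{p:break} already gives half of the following bound. To remove the factor $2$, we study the arcs that cannot be broken.

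\begin{theorem}\label{t:multiplicity}
Let $X$ be a normal variety over a perfect field $k$, and let $\alpha\in X_\infty$ be nondegenerate with $\alpha(0)\in\Sing X$. Then $\ec(\alpha)\ge\ord_\alpha(\fm_{\alpha(0)})$.
\end{theorem}

We need a regularity criterion. It is immediate for Cohen--Macaulay rings, and is akin to Hironaka's lemma and its extensions in \cite{Kol95}.

\begin{lemma}\label{l:regular}
Let $R$ be a complete Noetherian normal local domain of dimension $r+2$ containing a field, and let $I=(x_1,\dots,x_r)$. Suppose that $\bar R:=R/I$ has dimension two, that its punctured spectrum $U$ is regular, and that the normalization $R'$ of $\bar R_{\rm red}$ is a regular local ring. Then $R$ is regular.
\end{lemma}

\begin{proof}
We have $R'=\Gamma(U,\cO_U)$, and the map $\bar R\to R'$ has kernel and cokernel of finite length. Choose a coefficient field $L$ and a finite inclusion $A:=L[[x_1,\dots,x_r,z_1,z_2]]\subset R$. Set $\bar A:=A/(x)$. Reduction modulo $(x)$ defines an $R$-linear map
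\[
\phi\colon\omega_R:=\Hom_A(R,A)\to\Hom_{\bar A}(\bar R,\bar A)=\Hom_{\bar A}(R',\bar A)\simeq R'.
\]

We first show that $\phi$ is surjective. By \cite{HH92} there is a big Cohen--Macaulay $R$-algebra $\mathcal B$, that is, one on which every system of parameters is a regular sequence. Over a regular local ring, such algebras are exactly the faithfully flat ones. In particular $\mathcal B$ is flat over $A$.

Since $z_1,z_2$ is a regular sequence on $\bar{\mathcal B}:=\mathcal B/I\mathcal B$, this ring equals its ring of sections over $U$, and so is an $R'$-algebra. Any system of parameters of $R'$ has powers in the image of $\bar R$, and is therefore a regular sequence on $\bar{\mathcal B}$. Thus $\bar{\mathcal B}$ is faithfully flat over $R'$.

Over a complete Noetherian local ring, Matlis duality gives $\Ext^1(F,H)=0$ for $F$ flat and $H$ finitely generated. Hence $R'\to\bar{\mathcal B}$ splits, and every $\bar A$-linear map $R'\to\bar A$ extends to $\bar{\mathcal B}$. For the same reason, the extension lifts to an $A$-linear map $\mathcal B\to A$. Restricting to $R$ proves that $\phi$ is surjective.

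Choose $\omega\in\omega_R$ with $\phi(\omega)=1$. At the points of $U$ the ring $R$ is regular, so $\omega_R$ is invertible there and is generated by $\omega$. The divisor of $\omega$ thus misses $U$. But any nonzero effective divisor on $\Spec R$ meets $V(I)$ in dimension at least one. So the divisor is zero, and $\omega_R=R\omega$ by normality. It follows that $R\to R'$ is surjective.

We can now choose $z_1,z_2$ to lift regular parameters of $R'$, so that $\bar A=R'$. The fiber of the $A$-module $R$ at the prime $(x)$ is then one-dimensional. By Nakayama's lemma $R$ has rank one over $A$, and hence $R=A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:multiplicity}]
Base change to $\bar k$ alters neither side, so we may assume that $k$ is algebraically closed and $X\subset\A^N$. Let $S$ be the closure of $\alpha(0)$, and regard $\alpha$ as an arc over an algebraically closed extension of $k$.

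Let $f\colon X\to\A^d$ be a general linear projection defined over $k$. Then $f$ is finite and $\rho(\alpha)=0$. Since $\Sing X$ has codimension at least two, Bertini's theorem also ensures that the preimage of a general line of $\A^d$ is smooth. Choose $g$ and $h$ over $k$ as in \eqref{eq:sheet}.

At its generic point $\alpha(0)$, the variety $S$ is smooth and $h\neq0$. So $\alpha$ agrees to order $\ord_\alpha(\fm_{\alpha(0)})$ with an arc $\gamma$ on $S$. It is therefore enough to prove the following.

\smallskip
\noindent\emph{Claim.} Let $L\supset k$ be algebraically closed, let $\alpha\in X(L[[t]])$ be admissible, and let $\gamma\in S(L[[t]])$ satisfy $\gamma(0)=\alpha(0)$ and $h(\alpha(0))\ne0$. Then
\[
\kappa(\alpha)\ge m:=\ord_t(f(\alpha)-f(\gamma)).
\]

Note that $m\ge1$. Also $m<\infty$, as otherwise \eqref{eq:sheet} would give $\alpha=\gamma$, which is degenerate. Suppose that the claim fails, and take a counterexample with $m$ minimal among all fields $L$.

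Enlarge $L$ and add to the coordinate $\xi$ of Proposition~\ref{p:product} a vector of $d$ new indeterminates multiplied by $t^m$. This does not change $z$, $\alpha(0)$, or $m$, and by \eqref{eq:dim} it does not change $\kappa(\alpha)$. So we may assume that the entries of $f(\alpha)$ are algebraically independent over $k$. Write $f(\alpha)=f(\gamma)+t^mu$, with $u(0)\ne0$.

\smallskip
\noindent\emph{Step 1: the arc does not break.} For a vector $v$ of $d$ power series in $t$, let $T(v)$ be the ring given by Lemma~\ref{l:lift} for the family
\[
f(\alpha)+a(t)\,v,\qquad a(t)=a_0+\dots+a_{m-1}t^{m-1}.
\]
We show that $T(u)/(a_0)$ is Artinian. If not, there is an optimal deformation with $f(w)=f(\gamma)+\mu u$, where $\mu\ne t^m$ is a Weierstrass polynomial of degree $m$ divisible by $t$. The roots $\tau$ of $\mu$ then have multiplicities $m_\tau<m$.

The series $g(w,\gamma)$ and $h(w)$ are units, and $u(\tau)\ne0$. By \eqref{eq:sheet}, the arcs $w_\tau$ and $\gamma(\tau+t)$ satisfy the hypotheses of the claim, with $m_\tau$ in place of $m$. Minimality and Proposition~\ref{p:additive} give $\kappa(\alpha)\ge\sum m_\tau=m$, a contradiction.

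\smallskip
\noindent\emph{Step 2: the center moves in a generic direction.} Let $v:=u+\lambda$, where $\lambda$ is a vector of $d$ indeterminates, and let $L'$ be an algebraic closure of $L(\lambda)$. The equations of $T(v)$ depend polynomially on $\lambda$. Modulo any power of the maximal ideal, the length of $T(v)/(a_0)$ is therefore at most its value at $\lambda=0$. By Step~1 these lengths are bounded, so $T(v)/(a_0)$ is Artinian. On the other hand, $\dim T(v)\ge m-\kappa(\alpha)\ge1$. Thus $a_0$ is not nilpotent, and there is a deformation $w\in X(L'[[s,t]])$ with
\begin{equation}\label{eq:move}
f(w)=f(\alpha)+a(s,t)\,v,\qquad a(s,0)\ne0.
\end{equation}

\smallskip
\noindent\emph{Step 3: the center is a smooth point.} Consider the family of lines $f(\alpha)+\A^1\cdot v$ over $\Spec L'[[t]]$, and let $\cC\subset X\times\Spec L'[[t]]$ be its preimage. Then $\cC$ is cut out by $d-1$ equations and is finite over this family.

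The $2d$ entries of $f(\alpha)$ and $v$ are algebraically independent over $k$, so the generic fiber of $\cC$ is smooth. The generic point of the line at $t=0$ maps to the generic point of $\A^d_k$, over which $f$ is \'etale. Hence $\cC$ is regular away from the closed points of its special fiber.

Let $R:=\widehat\cO_{X_{L'},\alpha(0)}[[t]]$, a normal domain of dimension $d+1$, and let $\bar R=R/I$ be the completed local ring of $\cC$. It has dimension two, and its punctured spectrum is regular by excellence. Grothendieck's theorem \cite[Expos\'e~XIII, Th\'eor\`eme~2.1]{SGA2} says that the quotient of a complete local domain of dimension $d+1$ by $d-1$ elements has connected punctured spectrum. So $\Spec\bar R$ is irreducible. Let $R'$ be the normalization of $\bar R_{\rm red}$.

By \eqref{eq:move}, $w$ defines an $L'[[t]]$-homomorphism $\bar R\to L'[[s,t]]$. It is finite because $a(s,0)\ne0$, and so it induces a finite inclusion $R'\subset L'[[s,t]]$. Since $t\in R'$, Nakayama's lemma gives $L'[[s,t]]=R'[s]$. This is a free $R'$-module because $R'$ is normal, so $R'$ is regular. By Lemma~\ref{l:regular}, $R$ is regular. This contradicts $\alpha(0)\in S\subset\Sing X$.
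\end{proof}

\end{document}
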